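\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf Clusters and Cluster Boundaries in Diffusive Run-and-Tumble\\[3pt]
Processes: Classification and Stability}\\[0.15in]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We classify the stationary clusters, gaps, and cluster boundaries in a diffusive run-and-tumble model with head-on sensing, for all positive values of its two parameters. Below an explicit saturation threshold there is exactly one cluster boundary, and it terminates both the family of clusters and the family of gaps. We compute its asymptotic densities as the saturation tends to zero and prove that it is spectrally stable for small saturation. Clusters and gaps, in contrast, are always spectrally unstable on the real line, for every smooth turning rate. These results prove several numerical predictions of Flynn, Neville, and Scheel and correct two others. The main tools are a scalar equation for the product of the two densities, an Evans function argument, and a weighted energy identity.
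\end{abstract}

\section{Introduction}

Let $u(t,x)$ and $v(t,x)$, $x\in\R$, be the densities of diffusing agents that run to the left and to the right, and that reverse direction at rates $r(u,v)$ and $r(v,u)$:
\begin{equation}\label{e:pde}
\begin{aligned}
u_t&=u_{xx}+u_x-r(u,v)+r(v,u),\\
v_t&=v_{xx}-v_x+r(u,v)-r(v,u).
\end{aligned}
\end{equation}
Such systems model rippling and aggregation of myxobacteria \cite{ls,ss}. We are mainly concerned with \emph{head-on sensing},
\begin{equation}\label{e:r}
r(u,v)=u\,g(v),\qquad g(v)=\mu+\frac{v^2}{1+\gamma v^2},\qquad \mu,\gamma>0,
\end{equation}
where $\mu$ is a spontaneous tumbling rate and $\gamma$ measures saturation. A diffusivity $\varepsilon^2\neq1$ can be scaled out, replacing $(\mu,\gamma)$ by $(\varepsilon^2\mu,\gamma/\varepsilon^2)$.

We study nonconstant stationary solutions that converge to equidistributed states, $u=v$, as $x\to\pm\infty$. If the two limits differ, the solution is a \emph{cluster boundary}. If they agree, it is a \emph{cluster} or a \emph{gap}, according to whether $\rho=u+v$ lies above or below its background value $\rho_\infty$.

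These structures were found by Flynn, Neville, and Scheel \cite{fns}. For $\gamma<\gamma_*=(4+8\mu)^{-1}$, they proved that small clusters and gaps bifurcate from two critical densities $\rho_-<\rho_+$, and that a branch of clusters which ends at a nonnegative density below $\rho_-$ ends in a cluster boundary. They obtained cluster boundaries for $\gamma$ near $\gamma_*$. Their global bifurcation diagram, their description of the limit $\gamma\to0$, and their evidence for stability are numerical. Related later work treats equidistribution, waves, and blowup \cite{kss}, and traveling fronts in an alignment model \cite{ff}. To our knowledge, the numerical predictions of \cite{fns} have remained open. We obtain the following results.
\begin{enumerate}
\item For every $\mu>0$ and $0<\gamma<\gamma_*$ there is exactly one cluster boundary, connecting densities $a_*$ and $b_*$. Clusters exist precisely for $\rho_\infty\in(a_*,\rho_-)$ and gaps precisely for $\rho_\infty\in(\rho_+,b_*)$. None of these structures exist for $\gamma\geq\gamma_*$ (Theorem~\ref{t:1}).
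\item As $\gamma\to0$, $a_*\to\sqrt{1+4\mu}-1$ and $\sqrt\gamma\,b_*\to B$, where $B$ solves an equal-area condition. This constant is slightly smaller than the value $\sqrt6$ proposed in \cite{fns} (Theorem~\ref{t:2}).
\item For every smooth turning rate, all clusters and gaps are spectrally unstable. The window of stable clusters and gaps suggested in \cite{fns} therefore does not exist on the real line (Theorem~\ref{t:3}).
\item For every $\mu>0$, the cluster boundary is spectrally stable when $\gamma$ is small (Theorem~\ref{t:4}).
\end{enumerate}

\paragraph{Outline.} Section~\ref{s:2} classifies the stationary solutions and Section~\ref{s:3} treats the limit $\gamma\to0$. Section~\ref{s:4} contains the stability results, and Section~\ref{s:5} lists open questions.

\section{Clusters, gaps, and a unique cluster boundary}\label{s:2}

We reduce the stationary problem to a scalar second-order equation in Section~\ref{s:21}, prove two monotonicity properties in Section~\ref{s:22}, and deduce the classification in Section~\ref{s:23}.

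\subsection{Spatial dynamics with the density as independent variable}\label{s:21}

As in \cite{fns}, the quantity $\rho'+u-v$ is constant along stationary solutions, and it vanishes if there is an equidistributed limit. Write $r(v,u)-r(u,v)=(u-v)f$, with $f$ smooth and symmetric in $u,v$. The stationary equations become
\begin{equation}\label{e:ode}
\rho'=J,\qquad J''=(1-2f)J,\qquad\text{where } J=v-u.
\end{equation}
By reversibility, $\rho$ is even about each of its critical points. Two critical points force periodicity, and a degenerate one forces $\rho$ to be constant. A homoclinic solution therefore has exactly one critical point, which is nondegenerate, and it is either a cluster or a gap.

For head-on sensing we set $P=uv$ and $\delta=\sqrt\gamma$, and find
\begin{equation}\label{e:f}
f=f(\rho,P)=-\mu+\frac1\gamma\,h(\delta\rho,\gamma P),\qquad h(\sigma,p)=\frac{p(1-p)}{\sigma^2+(1-p)^2}.
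\end{equation}
The denominator equals $(1+\gamma u^2)(1+\gamma v^2)$. Where $\rho'>0$, we use $s=\rho$ as independent variable and denote $s$-derivatives by dots. From $4P=\rho^2-J^2$ we get $2\dot P=\rho-J'$, and \eqref{e:ode} turns into
\begin{equation}\label{e:P}
\ddot P=f(s,P),\qquad d(s):=\tfrac14s^2-P(s)=\tfrac14J^2\geq0 .
\end{equation}
We call a solution on $[a,b]$ an \emph{arc} if $d>0$ on $(a,b)$ and $d(a)=d(b)=0$. An endpoint is \emph{tangent} if $\dot d=0$ there, and \emph{transverse} otherwise. The profile is recovered from $\rho'=2\sqrt{d(\rho)}$. It reaches a transverse endpoint at finite $x$ and continues by reflection, whereas it approaches a tangent endpoint as $|x|\to\infty$. Hence clusters correspond to arcs that are tangent only at $a$, gaps to arcs that are tangent only at $b$, and cluster boundaries to arcs that are tangent at both ends.

In the region $d\geq0$ we have $|h|\leq1$, and the following properties hold.
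\begin{itemize}
\item[(F1)] $f\leq-\mu$ unless $0<\gamma P<1$. For $s>0$, $f_s<0$ if $0<\gamma P<1$, and $f_s>0$ if $\gamma P>1$.
\item[(F2)] For $\gamma<\gamma_*$, the function $F(s)=1-2f(s,s^2/4)$ has two positive zeros $\rho_-<\rho_+$. They are simple, and $F<0$ between them.
\item[(F3)] $f\leq1/(8\gamma)$. Moreover, $\ddot d=\frac12-f\geq0$ unless $\gamma<\gamma_*$ and $\rho_-^2<4P<\rho_+^2$.
\end{itemize}
For (F2) and (F3), note that $h\leq p(1-p)/(1+p)^2$ when $0<p<1$, with equality on $d=0$. The right-hand side has derivative $(1-3p)/(1+p)^3$ and maximum $1/8$.

\begin{Lemma}\label{l:pos}
On every arc, $P>0$. In particular $0\notin[a,b]$.
\end{Lemma}
\begin{proof}
We have $P\geq0$ at the endpoints, and (F1) excludes a nonpositive interior minimum. Thus $P>0$ on $(a,b)$. If $a=0$, then $P(0)=0$, $\dot P(0)\leq0$, and $\ddot P(0)=-\mu$, so $P$ becomes negative. The case $b=0$ is symmetric.
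\end{proof}

Using the symmetry $(u,v)\mapsto(-u,-v)$, we assume from now on that $a>0$. Then $u,v>0$.

\subsection{Monotonicity and transversality}\label{s:22}

For $\sigma\geq2$, the substitution $p=1+\sigma t$ gives
\begin{equation}\label{e:K0}
K_0(\sigma):=\int_1^{\sigma^2/4}|h(\sigma,p)|\dd p=\int_0^{\sigma/4-1/\sigma}\frac{t(1+\sigma t)}{1+t^2}\dd t,
\end{equation}
which increases strictly from $0$ to $\infty$. So does
\[
K(s):=\int_{1/\gamma}^{s^2/4}|f(s,P)|\dd P=\mu\Big(\frac{s^2}4-\frac1\gamma\Big)+\frac{K_0(\delta s)}{\gamma^2},\qquad \delta s\geq2 .
\]

\begin{Lemma}\label{l:mon}
There is an absolute constant $C$ such that $\delta b\leq C$ for every arc. If $\dot P(a)>0$, then $\dot P>0$ on $[a,b]$.
\end{Lemma}
\begin{proof}
On an arc, $\dot P(a)\leq a/2$ and $\dot P(b)\geq b/2$. Let $s_1$ be the last zero of $\dot P$, or $s_1=a$ if there is none. Put $P_1=P(s_1)$, and let $s_+(P)$ be the inverse of $P$ on $[s_1,b]$. Then
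\begin{equation}\label{e:en}
\int_{P_1}^{P(s)}f(s_+(P),P)\dd P=\tfrac12\dot P(s)^2-\tfrac12\dot P(s_1)^2,\qquad s_1\leq s\leq b.
\end{equation}
This is positive at $s=b$, so $\gamma P_1<1$. If $\delta b>2$, (F1) gives
\begin{equation}\label{e:Kb}
K(b)\leq\int_{1/\gamma}^{b^2/4}|f(s_+,P)|\dd P<\int_{P_1}^{1/\gamma}f(s_+,P)\dd P.
\end{equation}
By (F3), $K_0(\delta b)\leq1/8$, which proves the bound.

Now suppose that $\dot P(a)>0$ and $\dot P(s_1)=0$. Then $\ddot P(s_1)\geq0$. Equality would give $\dddot P(s_1)=f_s<0$, and hence $\dot P<0$ just after $s_1$. So $\ddot P(s_1)>0$, and there is a previous zero $s_0$ of $\dot P$, with $\dot P<0$ on $(s_0,s_1)$. Let $\bar P=P(s_0)<s_0^2/4$, and let $s_-(P)\leq s_+(P)$ be the inverse of $P$ on $[s_0,s_1]$. Then
\[
\int_{P_1}^{\bar P}f(s_-,P)\dd P=0 .
\]
If $\gamma\bar P\leq1$, (F1) gives $\int_{P_1}^{\bar P}f(s_+,P)\dd P\leq0$, contradicting \eqref{e:en}. If $\gamma\bar P>1$, then \eqref{e:Kb} and (F1) give
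\[
K(b)<\int_{P_1}^{1/\gamma}f(s_-,P)\dd P=\int_{1/\gamma}^{\bar P}|f(s_-,P)|\dd P\leq K(s_0),
\]
contradicting the monotonicity of $K$.
\end{proof}

\begin{Lemma}\label{l:tan}
Arcs exist only for $\gamma<\gamma_*$. A tangent left endpoint satisfies $a<\rho_-$, and a tangent right endpoint satisfies $b>\rho_+$.
\end{Lemma}
\begin{proof}
Since $d$ is not convex, (F3) shows that $\gamma<\gamma_*$ and that $\rho_-^2<4P<\rho_+^2$ somewhere on the arc. Hence $b>\rho_-$. If $a$ is tangent, then $P$ increases by Lemma~\ref{l:mon}, so $a<\rho_+$. At a tangent endpoint, $2\ddot d=F$ and $2\dddot d=F'$. By (F2), positivity of $d$ rules out $a\in[\rho_-,\rho_+)$ and $b\in(\rho_-,\rho_+]$.
\end{proof}

Let $P(s;a)$ be the solution of $\ddot P=f$ with $P(a)=a^2/4$ and $\dot P(a)=a/2$, and put $d(s;a)=s^2/4-P(s;a)$. The next lemma compensates for the absence of a known first integral.

\begin{Lemma}\label{l:var}
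If $P(\cdot;a)$ is an arc on $[a,b]$, then $\phi=\partial_aP(\cdot;a)$ is positive on $(a,b]$.
\end{Lemma}
\begin{proof}
We have $\ddot\phi=f_P\phi$, $\phi(a)=0$, and $\dot\phi(a)=F(a)/2>0$. Consider
\[
Z=s\dot P-P+1/\gamma,\qquad \dot Z=sf .
\]
By Lemma~\ref{l:mon}, $Z>0$ where $\gamma P\leq1$. The set $\{\gamma P>1\}$ is empty or an interval ending at $b$, on which $Z$ decreases to $Z(b)\geq b^2/4+1/\gamma$. Thus $Z>0$ on $[a,b]$.

With $W=\gamma P-1$ we have $\gamma(f+\mu)=-(W+W^2)/(\gamma s^2+W^2)$. The two summands are homogeneous in $(s,W)$ of degrees $-1$ and $0$, so Euler's identity gives
\[
\ddot Z-f_PZ=f+sf_s+(P-1/\gamma)f_P=-\mu-\frac{W^2}{\gamma(\gamma s^2+W^2)}<0 .
\]
The Wronskian $\dot\phi Z-\phi\dot Z$ is positive at $a$, and it therefore increases as long as $\phi>0$. Hence $\phi/Z$ increases and cannot return to zero.
\end{proof}

\subsection{The global bifurcation diagram}\label{s:23}

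\begin{Theorem}\label{t:1}
Consider positive solutions of \eqref{e:pde}, \eqref{e:r}. For $\gamma\geq\gamma_*$ there are no clusters, gaps, or cluster boundaries. For $0<\gamma<\gamma_*$ there are densities $0<a_*<\rho_-<\rho_+<b_*$, analytic in $(\mu,\gamma)$, with the following properties.
\begin{enumerate}
\item Up to translation and reflection there is exactly one cluster boundary. It connects $\rho=a_*$ to $\rho=b_*$, and both $u+v$ and $uv$ are strictly monotone along it.
\item A cluster with background $\rho_\infty$ exists if and only if $a_*<\rho_\infty<\rho_-$. Its maximum decreases strictly from $b_*$ to $\rho_-$ as $\rho_\infty$ increases.
\item A gap with background $\rho_\infty$ exists if and only if $\rho_+<\rho_\infty<b_*$. Its minimum tends to $\rho_+$ as $\rho_\infty\to\rho_+$, and to $a_*$ as $\rho_\infty\to b_*$.
\end{enumerate}
Clusters and gaps are determined by $\rho_\infty$ up to translation. As $\rho_\infty\to a_*$ or $b_*$, their suitably translated flanks converge locally uniformly to the cluster boundary and its reflection.
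\end{Theorem}
\begin{proof}
By Lemma~\ref{l:tan} we may assume $\gamma<\gamma_*$. Let $A$ be the set of $a\in(0,\rho_-)$ for which $d(\cdot;a)$ has a zero to the right of $a$, and let $b(a)$ be the first such zero. Since $d(\cdot;\rho_-)<0$ immediately to the right of $\rho_-$, all $a<\rho_-$ close to $\rho_-$ belong to $A$, and $b(a)\to\rho_-$ as $a\to\rho_-$.

Suppose that $a_n\in A$ converge to $a\in[0,\rho_-)$. The points $b(a_n)$ are bounded by Lemma~\ref{l:mon}, and they stay away from $a$ because $F(a)>0$. Hence an arc starts tangentially at $a$. By Lemma~\ref{l:pos}, $a>0$, so $a\in A$. Next, if $a\in A$ and $a'>a$ is close to $a$, Lemma~\ref{l:var} gives $d(b(a);a')<0$. So $a'\in A$ and $b(a')<b(a)$. Together these facts show that $A=[a_*,\rho_-)$ for some $a_*>0$. A transverse zero would persist for $a<a_*$, so $b_*:=b(a_*)$ is tangent. This is the cluster boundary.

For uniqueness, let $a\in A$ be any point for which $b=b(a)$ is tangent. Then $b>\rho_+$ and $\ddot d(b)>0$. Fix a small $\epsilon>0$ and take $a'<a$ close to $a$. We have $d(\cdot;a')>0$ on $(a',b+\epsilon]$: near $a$ by convexity, near $b$ by Lemma~\ref{l:var}, and in between by continuity. Also, $\dot d>0$ and $4P>\rho_+^2$ at $b+\epsilon$. If $a'$ belonged to $A$, then $P$ would keep increasing by Lemma~\ref{l:mon}. By (F3), $d$ would remain convex and could not return to zero. Thus $a'\notin A$, which forces $a=a_*$. Analyticity follows from the implicit function theorem, since the Jacobian of $(a,b)\mapsto(d(b;a),\dot d(b;a))$ has determinant $-\phi(b_*)F(b_*)/2\neq0$.

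For $a\in(a_*,\rho_-)$ the endpoint $b(a)$ is therefore transverse, and $b'(a)=\phi(b)/\dot d(b)<0$. As $a\to a_*$, $b(a)$ converges to a zero of $d(\cdot;a_*)$ in $(a_*,b_*]$, that is, to $b_*$. This proves the first two statements.

Let $A'$ be the set of $b>\rho_+$ for which $d(\cdot;b)$ has a zero to the left of $b$. As above, $A'$ is closed in $(\rho_+,\infty)$ and contains all $b$ close to $\rho_+$, with the nearest zero tending to $\rho_+$. By uniqueness of the cluster boundary, this zero is transverse unless $b=b_*$. So $A'\setminus\{b_*\}$ is open. Since $A'$ is bounded by Lemma~\ref{l:mon}, connectedness gives $A'=(\rho_+,b_*]$. As $b\to b_*$, any limit of the left endpoints is a zero $a\leq a_*$ of $d(\cdot;b_*)$. If $a<a_*$, there would be an arc with tangent right endpoint $a_*$, contrary to Lemma~\ref{l:tan}. This proves the third statement. The remaining claims follow from uniqueness and continuous dependence for \eqref{e:P} and \eqref{e:ode}.
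\end{proof}

\section{Cluster boundaries in the limit $\gamma\to0$}\label{s:3}

We first identify the asymptotic densities, and then describe the profile in the detail needed for stability. For $\sigma\geq2$ define
\[
I(\sigma)=\int_0^{\sigma^2/4}h(\sigma,p)\dd p=\int_0^1h(\sigma,p)\dd p-K_0(\sigma).
\]
We have $I(2)>0$, $I'<0$, and $I\to-\infty$, so $I$ has a unique zero $B>2$.

\begin{Theorem}\label{t:2}
Fix $\mu>0$. As $\gamma\to0$,
\[
a_*\to a_0:=\sqrt{1+4\mu}-1,\qquad \sqrt\gamma\,b_*\to B .
\]
The constant $B$ satisfies $5.95<B^2<6$.
\end{Theorem}
\begin{proof}
From the definition of $F$, $\rho_-$ stays bounded and $\delta\rho_+\to2$. By Lemma~\ref{l:mon} we may assume that $a_*\to a$ and $\delta b_*\to\sigma\in[2,\infty)$ along a subsequence.

On bounded $s$-intervals, $P$ converges to a solution $P_0=\mu+c_1\e^s+c_2\e^{-s}$ of $\ddot P=P-\mu$. Since $0\leq P_0\leq s^2/4$ on $[a,\infty)$, we have $c_1=0$. Tangency at $a$ then gives $a^2+2a=4\mu$. Thus $a=a_0$ and
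\begin{equation}\label{e:P0}
P_0(s)=\mu-\tfrac12a_0\e^{a_0-s}.
\end{equation}

At the other end, $\gamma P(b_*+t)$ converges locally to the solution of
\[
\ddot p=h(\sigma,p),\qquad p(0)=\sigma^2/4,\qquad \dot p(0)=0,
\]
which is thus nonnegative and nondecreasing for $t\leq0$. If $\sigma=2$, then $p\equiv1$, and $f_P\to h_p(2,1)=-1/4$ on arbitrarily long intervals. Sturm comparison would produce a zero of $\phi$, contrary to Lemma~\ref{l:var}. So $\sigma>2$. As $t\to-\infty$, $p$ tends to an equilibrium $p_-\in\{0,1\}$ with $\int_{p_-}^{\sigma^2/4}h\dd p=0$. This forces $p_-=0$ and $\sigma=B$.

Finally, with $\bar p=\sigma^2/4$ and $t=p-1$,
\[
\sigma^2I(\sigma)=\frac{\bar p^2(3-2\bar p)}6+\int_{-1}^{\bar p-1}\frac{t^3(1+t)}{\sigma^2+t^2}\dd t .
\]
The integrals of $t^3(1+t)$ over $[-1,0]$ and $[0,\frac12]$ are $-\frac1{20}$ and $\frac7{320}$. For $\sigma^2=6$ the right-hand side is therefore at most $-\frac1{140}+\frac7{1920}<0$. For $\sigma^2=5.95$ it is at least $\frac{2.2}{240}-\frac1{119}>0$.
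\end{proof}

Orient and translate the cluster boundary so that $\rho'>0$ and $\gamma P=\frac12$ at $x=0$. Define $x_\gamma$ by $\rho(x_\gamma)=a_0+1$. Since $I(B)=0$, the equation
\begin{equation}\label{e:chi}
\chi''+N(\chi,B)=0,\qquad N(\chi,\sigma)=(2\chi-\sigma)\,h\big(\sigma,\chi(\sigma-\chi)\big),
\end{equation}
has a solution $\chi(y)$ with $\chi'>0$ that connects the saddles $0$ and $B/2$. It satisfies $\frac12\chi'^2=\int_0^{\chi(B-\chi)}h(B,p)\dd p$, and we normalize it by $\chi(B-\chi)=\frac12$ at $y=0$.

\begin{Lemma}\label{l:prof}
For small $\gamma$ we have $c\leq\rho\leq C/\delta$, $0<J<\rho$, and $|u'|\leq C\rho^2$, with $c,C>0$ independent of $\gamma$. As $\gamma\to0$, any sequence of points $x$ has a subsequence in one of the following four regions.
\begin{enumerate}
\item \emph{Dilute region:} $\rho(x)$ is bounded. Here $(u,v)(x_\gamma+\cdot)$ converges, uniformly on left half-lines, to the unbounded stationary solution for $\gamma=0$ determined by \eqref{e:P0}.
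\item \emph{Ramp:} $\rho(x)\to\infty$ and $x/\delta\to-\infty$. Here $u/\rho\to0$.
\item \emph{Layer:} $y=x/\delta$ is bounded. Here $\delta\rho\to B$, $\delta u-\chi(y)\to0$, and $\gamma u'-\chi'(y)\to0$.
\item \emph{Plateau:} $x/\delta\to+\infty$. Here $\delta u,\delta v\to B/2$.
\end{enumerate}
In particular, $\delta u-\chi(\cdot/\delta)\to0$ uniformly on $\R$, and $\delta\rho(x)\to B\min(1,\e^x)$.
\end{Lemma}
\begin{proof}
We have $u'=(J-J')/2=\dot P-u$. Since $f\leq P$, also $\dot P^2\leq a_*^2/4+P^2$. This gives the bounds. The first case follows from $P\to P_0$, continuous dependence in \eqref{e:ode}, and monotonicity of $\rho$.

By the proof of Theorem~\ref{t:2}, $b_*-\rho(0)$ is bounded, and $(\delta u,\gamma u')(0)\to(\chi,\chi')(0)$. Since $|\rho'|\leq\rho$, we have $\delta\rho(\delta y)\to B$. The rescaled equation for $u$ converges to \eqref{e:chi}, which proves the third case. The fourth follows from the third because $\rho$ and $P$ increase to $b_*$ and $b_*^2/4$.

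For $s\leq s_0:=\rho(0)$ we have $\ddot P\geq\kappa^2P-\mu$ with a fixed $\kappa>0$. The maximum principle gives $P\leq C+C\gamma^{-1}\e^{-\kappa(s_0-s)}$, and hence
\[
P/s^2\leq Cs^{-2}+C(1+s_0-s)^2\e^{-\kappa(s_0-s)} .
\]
On the ramp, $s_0-s\to\infty$, because $s_0-\rho(\delta y)\to\int_y^0(B-2\chi)$ for each fixed $y$. Since $u/\rho\leq2P/\rho^2$, the second case follows. The last limit follows from $\rho'/\rho=1-2u/\rho$.
\end{proof}

\section{Temporal stability: unstable clusters and stable boundaries}\label{s:4}

We consider the linearization of \eqref{e:pde} on $L^2(\R,\mathbb C^2)$,
\begin{equation}\label{e:L}
\cL\begin{pmatrix}U\\V\end{pmatrix}=\begin{pmatrix}U''+U'-\alpha U+\beta V\\V''-V'+\alpha U-\beta V\end{pmatrix},\qquad
\begin{aligned}\alpha&=\partial_1r(u,v)-\partial_2r(v,u),\\ \beta&=\partial_1r(v,u)-\partial_2r(u,v).\end{aligned}
\end{equation}
With $S=U+V$, $M=U-V$, and $w=\alpha+\beta$, the eigenvalue problem reads
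\begin{equation}\label{e:SM}
\lambda S=S''+M',\qquad \lambda M=M''+S'-wM-(\alpha-\beta)S,
\end{equation}
or, equivalently,
\begin{equation}\label{e:SU}
S''-S'-\lambda S=-2U',\qquad U''+U'-(w+\lambda)U=-\beta S .
\end{equation}
At an equidistributed state, $\alpha=\beta=-f$, and the spectrum consists of the curves
\begin{equation}\label{e:ess}
\lambda=-k^2-\alpha\pm\sqrt{\alpha^2-k^2},\qquad k\in\R .
\end{equation}
The curves of the two asymptotic states belong to the spectrum of $\cL$, and the spectrum to the right of them consists of eigenvalues \cite[Appendix to Ch.~5]{henry}. For $\alpha\geq0$ they meet $\{\Re\lambda\geq0\}$ only at the origin.

\subsection{Instability of homoclinics}

Pogan and Scheel \cite{ps} proved instability of spikes for a different class of systems with a conserved mass, in which a diffusive conservation law is coupled to a scalar reaction-diffusion equation. We prove the analogue for \eqref{e:pde}. We use the standard device of comparing the signs of an Evans function at $\lambda=0$ and for large $\lambda$; see \cite{agj,pw}.

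\begin{Theorem}\label{t:3}
Let $r$ be any smooth turning rate. The linearization at any cluster or gap has spectrum in $(0,\infty)$. If the background state is spectrally stable, there is a positive eigenvalue whose eigenfunction satisfies $U(-x)=V(x)$.
\end{Theorem}
\begin{proof}
Let $\alpha_\infty$ be the background value of $\alpha$. If $\alpha_\infty<0$, then \eqref{e:ess} contains $-2\alpha_\infty>0$. Assume $\alpha_\infty\geq0$. By \eqref{e:ode}, the profile converges exponentially, at rate $\sqrt{1+2\alpha_\infty}$. Center it so that $\alpha(-x)=\beta(x)$. The pair $S=\Phi'$, $M=\lambda\Phi-\Phi''$ solves \eqref{e:SM} if
\begin{equation}\label{e:Phi}
(\lambda+w-\partial_x^2)(\lambda-\partial_x^2)\Phi-\Phi''+(\alpha-\beta)\Phi'=0 .
\end{equation}
This equation is invariant under $x\mapsto-x$. It therefore suffices to find $\lambda>0$ and a nonzero solution that decays exponentially at $-\infty$ and has $\Phi(0)=\Phi''(0)=0$, since such a solution is odd.

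The characteristic polynomial at infinity is $(\lambda+2\alpha_\infty-\nu^2)(\lambda-\nu^2)-\nu^2$. For $\lambda>0$ it is positive at $\nu^2=0$ and negative at $\nu^2=\lambda$. Its roots are thus $\pm\nu_1,\pm\nu_2$ with $0<\nu_1<\nu_2$. They extend continuously to $\lambda=0$, where $\nu_1=0$ and $\nu_2=\sqrt{1+2\alpha_\infty}$.

Replace $\alpha-\alpha_\infty$ and $\beta-\alpha_\infty$ by $\tau$ times these functions, $0\leq\tau\leq1$, and write \eqref{e:Phi} as a system for $Y=(\Phi,\Phi',\Phi'',\Phi''')$. Wedge products of two solutions solve a system $\Omega'=(A_0(\lambda)+\tau A_1(x,\lambda))\Omega$ on $\Lambda^2\R^4$, where $A_1$ decays exponentially. With $e_i=(1,\nu_i,\nu_i^2,\nu_i^3)$, consider
\[
\Psi(x)=e_1\wedge e_2+\tau\int_{-\infty}^x\e^{(A_0-\nu_1-\nu_2)(x-y)}A_1(y)\Psi(y)\dd y .
\]
The eigenvalues of $A_0-\nu_1-\nu_2$ are nonpositive, so the matrix exponential grows at most polynomially, locally uniformly in $\lambda\geq0$. Contraction on a far left half-line gives a unique bounded solution, continuous in $(\lambda,\tau)\in[0,\infty)\times[0,1]$. For $\lambda>0$, $\e^{(\nu_1+\nu_2)x}\Psi$ equals $Y_1\wedge Y_2$ for a basis of the solutions that decay at $-\infty$. The component
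\[
D(\lambda,\tau)=(\Phi_1\Phi_2''-\Phi_2\Phi_1'')(0)
\]
of $\Psi(0)$ is real and continuous up to $\lambda=0$, and its positive zeros are eigenvalues.

Since $\Re\langle\cL\,\cdot,\cdot\rangle$ is bounded above uniformly in $\tau$, there are no large positive eigenvalues. As $D(\lambda,0)=\nu_2^2-\nu_1^2>0$, we conclude that $D(\lambda,1)>0$ for large $\lambda$.

At $\lambda=0$, $\tau=1$, the form $\Psi$ is given by the solutions $\Phi_1=1$ and $\Phi_2=c(\rho-\rho_\infty)$, with $c$ chosen so that $\e^{-\nu_2x}\Phi_2\to1$ at $-\infty$. The function $\Phi_2$ is positive and has a nondegenerate maximum at $0$. Hence $D(0,1)=\Phi_2''(0)<0$, and $D(\cdot,1)$ has a positive zero.
\end{proof}

\begin{Remark}
The spectra in \cite[Section 4]{fns} were computed on bounded intervals with artificial boundary conditions. Theorem~\ref{t:3} concerns the real line and gives no lower bound for the growth rate. It is compatible with clusters that persist for very long times in simulations.
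\end{Remark}

\subsection{An energy identity in the dilute region}

In the dilute region the eigenvalue problem has no small parameter. We treat it directly, for all $\mu>0$. In this subsection $\gamma=0$, and the profile is the one given by \eqref{e:P0}. With $E=-2f=a_0\e^{a_0-\rho}$,
\[
J^2=\rho^2-4\mu+2E,\quad J'=\rho-E>0,\quad J''=(1+E)J,\quad w=E+J^2,\quad \alpha-\beta=\rho J .
\]
The coefficient $\beta=\mu-2uv+u^2$ is bounded, and $J$ and $\rho$ are comparable to $\e^x$ as $x\to\infty$. Define
\[
q=J'/J,\qquad T=-q'=q^2-1-E .
\]
From $E'=-EJ$ we obtain
\begin{equation}\label{e:T}
J^2T=\int_{-\infty}^xG,\qquad G:=EJ^3 .
\end{equation}
Hence $T>0$, $q$ is positive, bounded, and decreasing, and $T$ is comparable to $\e^{-2x}$ as $x\to\infty$.

\begin{Lemma}\label{l:X}
The function $X=EJ/(2T)$ satisfies $3q-J\leq2X\leq3q$.
\end{Lemma}
\begin{proof}
By \eqref{e:T}, $2X=G/\int_{-\infty}^xG$. We have $G'=(3q-J)G$ with $3q-J$ decreasing, which gives the lower bound. Next, $(J^2J')'\geq G$ implies $T\leq J'=qJ$. Therefore $(G/q)'=(3-J/q+T/q^2)G\leq3G$, and integration gives the upper bound.
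\end{proof}

\begin{Proposition}\label{p:liou}
Let $\Re\lambda\geq0$. Any solution of $\cL(U,V)=\lambda(U,V)$ for this profile with $|U|+|V|\leq C\sqrt\rho$ vanishes identically.
\end{Proposition}
\begin{proof}
We introduce three quantities that vanish on the translation mode $(S,M)=(J,-J')$:
\[
j=S'+M,\qquad n=S'-qS,\qquad \eta=M+qS=j-n .
\]
Then $j'=\lambda S$. Using \eqref{e:SM} and $q''=2qT-EJ$, we find
\[
\lambda\eta-\eta''-q\eta'=(T-E)S'-wM-q(T+J^2)S .
\]
In terms of $\cA=\partial_x^2-q\partial_x$ and its formal adjoint $\cA^*=\partial_x^2+q\partial_x-T$, this gives
\begin{align}
\lambda n&=\cA j,\label{e:n}\\
\lambda\eta&=\cA^*\eta-J^2\eta+(T-E)j,\label{e:eta}\\
\lambda j&=2j''-Ej-\cA^*n-J^2\eta,\label{e:j}
\end{align}
where \eqref{e:j} is the sum of the other two equations.

\emph{The case $\lambda=0$.} Here $j$ is constant. The solution and its derivatives are bounded at $-\infty$. Averaging the second equation in \eqref{e:SM} over $[-2R,-R]$ and letting $R\to\infty$ gives $a_0j=0$. By \eqref{e:eta}, $\varphi=J\eta$ then solves $\ddot\varphi=\varphi$ as a function of $s=\rho$. It vanishes at $s=a_0$ and grows at most polynomially, so $\eta=0$. Hence $n=0$ and $S$ is a multiple of $J$. The growth bound forces $S=M=0$.

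\emph{Decay for $\lambda\neq0$.} By \eqref{e:ess} the limiting system at $-\infty$ is hyperbolic, so the solution decays exponentially there, with its derivatives. At $+\infty$ we use the following observation. Suppose that $\psi$ grows at most exponentially and
\[
\psi''+b\psi'-(W+\lambda)\psi=O(\e^{\ell x}),
\]
where $b$ is real and bounded and $W$ is comparable to $\e^{2x}$. Then $\psi=O(\e^{(\ell-2)x})$ and $\psi'=O(\e^{(\ell-1)x})$. The first bound follows from the maximum principle, comparing $|\psi|$ with $C\e^{(\ell-2)x}+\epsilon\e^{\ell'x}$ for large $\ell'$ and letting $\epsilon\to0$. The second follows by interpolation on intervals of length $\e^{-x}$.

The second equation in \eqref{e:SU} thus gives $U,U'=O(\e^{-x/2})$. The first has exponents $\frac12\pm\sqrt{\lambda+1/4}$, with real parts greater than $1$ and less than $0$. The growth bound excludes the growing mode, so $S,S',S''=O(\e^{-\kappa x})$ for some $\kappa>0$. The same bound follows for $j,j',n,n'$. Applying the observation to \eqref{e:eta} gives $\eta,\eta'=O(\e^{-(3+\kappa)x})$. These bounds justify the integrations by parts below.

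\emph{The energy identity.} We pair \eqref{e:n} with $n$ and \eqref{e:j} with $j$ in $L^2$. The terms containing $\cA$ cancel in the real part:
\begin{equation}\label{e:E1}
\Re\lambda\,(\|j\|^2+\|n\|^2)=-2\|j'\|^2-\int E|j|^2-\Re\int J^2\eta\bar j .
\end{equation}
Put $z=JT^{-1/2}\eta$. The weight $JT^{-1/2}$ is bounded at $-\infty$ by Lemma~\ref{l:X}, and its logarithmic derivative is $\theta=2q-X$. Equation \eqref{e:eta} becomes
\[
\lambda z=(\partial_x-\theta)^2z+q(\partial_x-\theta)z-(T+J^2)z+(T-E)JT^{-1/2}j,
\]
and hence
\begin{equation}\label{e:E2}
\Re\lambda\,\|z\|^2=-\|z'\|^2-\int\big(J^2+\tfrac12T+\theta(q-\theta)\big)|z|^2+\Re\int(T-E)JT^{-1/2}j\bar z .
\end{equation}
Since $J^2\eta=JT^{1/2}z$, the cross terms in \eqref{e:E1} and \eqref{e:E2} add up to
\[
-\Re\int EJT^{-1/2}j\bar z\leq\int E|j|^2+\int\tfrac12JX|z|^2 .
\]
We conclude that
\[
2\|j'\|^2+\int Q|z|^2\leq0,\qquad Q=J^2+\theta(q-\theta)-\tfrac12JX .
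\]
By Lemma~\ref{l:X}, $\Delta=\frac32q-X$ lies in $[0,J/2]$. Therefore
\[
Q=\big(J^2-\tfrac34qJ+\tfrac14q^2\big)+\Delta\big(\tfrac12J-\Delta\big)>0 .
\]
Thus $\lambda S=j'=0$ and $\eta=0$, that is, $S=M=0$.
\end{proof}

\subsection{Stability of heteroclinics}

\begin{Theorem}\label{t:4}
For every $\mu>0$ there is $\gamma_0>0$ such that, for $0<\gamma<\gamma_0$, the linearization at the cluster boundary of Theorem~\ref{t:1} has its spectrum in $\{\Re\lambda<0\}\cup\{0\}$.
\end{Theorem}

The proof splits off the critical mode of the layer and uses a solvability condition there. This idea comes from the singular limit eigenvalue method of Nishiura and Fujii \cite{nf}; see also \cite{ik} for layers in mass-conserving reaction-diffusion systems. Here the ramp and the dilute region have to be controlled as well.

\begin{proof}
For \eqref{e:r} we have $\alpha=g(v)-vg'(u)$ and $\beta=g(u)-ug'(v)$, so $|\alpha|+|\beta|\leq C\rho^2$. Lemma~\ref{l:prof} gives the following limits.
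\begin{itemize}
\item In the dilute region, $w$ approaches $E+J^2$, which is bounded away from zero.
\item On the ramp, $\beta/\rho^2\to0$ and $\alpha\geq c\rho^2$.
\item In the layer, $\gamma w\to w_0:=-N_\chi(\chi,B)$ and $\gamma\beta\to\beta_0:=N_\sigma(\chi,B)$.
\item On the plateau, $\gamma\alpha$ and $\gamma\beta$ both tend to $|h(B,B^2/4)|>0$.
\end{itemize}
Consequently there is $L_0$ such that, for small $\gamma$,
\begin{equation}\label{e:w}
w\geq c\rho^2\qquad\text{for }|x|\geq L_0\delta .
\end{equation}
We have $w_0(\pm\infty)>0$, and the self-adjoint operator $\partial_y^2-w_0$ is nonpositive, with kernel spanned by $\chi'>0$. Since $\int_0^{\sigma/2}N\dd\chi=-I(\sigma)$ and $N(\sigma/2,\sigma)=0$,
\begin{equation}\label{e:mel}
\int\beta_0\chi'\dd y=-I'(B)>0 .
\end{equation}

Both asymptotic states have $\alpha>0$, so only eigenvalues need to be excluded. Suppose that along a sequence $\gamma\to0$ there are eigenvalues $\lambda\neq0$ with $\Re\lambda\geq0$ and eigenfunctions $(U,V)$. We pass to subsequences without further mention. The operator $\cL$ is an $O(1/\gamma)$ bounded perturbation of $\operatorname{diag}(\partial_x^2\pm\partial_x)$, whose resolvent is $O(1/|\lambda|)$ for large $\lambda$ with $\Re\lambda\geq0$. Hence $\gamma\lambda$ is bounded. With $\nu=\sqrt{\lambda+1/4}$, the first equation in \eqref{e:SU} gives
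\begin{equation}\label{e:k}
S=k*U,\qquad k(x)=\Big(\frac1{2\nu}-\operatorname{sgn}x\Big)\e^{x/2-\nu|x|},
\end{equation}
and $\|k\|_{L^1}\to0$ if $|\lambda|\to\infty$.

\medskip\noindent\emph{Step 1: $\gamma\lambda\to0$.}
Consider any functions $\psi$ that vanish at infinity and satisfy
\begin{equation}\label{e:psi}
\|\psi\|_\infty=1,\qquad \big\|\rho^{-2}\big(\psi''+\psi'-(w+\lambda)\psi\big)\big\|_\infty\to0 .
\end{equation}
At a maximum of $|\psi|$ we have $w\leq o(\rho^2)$, so by \eqref{e:w} the maximum lies in $|x|\leq L_0\delta$. Thus $\psi(\delta y)$ converges to a bounded nonzero solution of $\psi_{yy}-w_0\psi=(\lim\gamma\lambda)\psi$. This solution decays because $w_0(\pm\infty)>0$. It follows that $\gamma\lambda\to0$ and that the limit is a nonzero multiple of $\chi'$. In particular, $\psi(0)\not\to0$. If $|\lambda|\to\infty$, then $\psi=U/\|U\|_\infty$ satisfies \eqref{e:psi} by \eqref{e:SU} and \eqref{e:k}. Hence $\gamma\lambda\to0$ in all cases.

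\medskip\noindent\emph{Step 2: the solvability condition.}
Since $u'(0)>0$, we can write
\[
(U,V)=\xi\delta(u',v')+(\hat U,\hat V),\qquad \hat U(0)=0 .
\]
Put $\hat S=\hat U+\hat V$ and $\zeta=\lambda\xi$. Then $(\cL-\lambda)(\hat U,\hat V)=\zeta\delta(u',v')$, that is,
\begin{gather}
\hat U''+\hat U'-(w+\lambda)\hat U=-\beta\hat S+\zeta\delta u',\label{e:hU}\\
j'=\lambda\hat S+\zeta\delta J,\qquad j:=\hat S'-\hat S+2\hat U.\label{e:hS}
\end{gather}
Because $\hat U(0)=0$, no multiple of $\hat U$ satisfies \eqref{e:psi}. Therefore
\begin{equation}\label{e:fast}
\|\hat U\|_\infty\leq C\big(\|\hat S\|_\infty+\delta|\zeta|\big).
\end{equation}
Suppose that $\hat U$ stays bounded, that $\delta\zeta\to\Lambda$, and that $\hat S(\delta y)$ tends locally uniformly to a constant $S_*$. Then $\hat U(\delta y)$ converges to a bounded solution of $\psi_{yy}-w_0\psi=-\beta_0S_*+\Lambda\chi'$. Testing with $\chi'$ and using \eqref{e:mel} gives
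\begin{equation}\label{e:solv}
\Lambda\int\chi'^2=|I'(B)|\,S_* .
\end{equation}
If both sides vanish, then $\hat U(\delta y)\to0$, since $\hat U(0)=0$.

\medskip\noindent\emph{Step 3: $\lambda$ is bounded.}
Suppose that $|\lambda|\to\infty$. By \eqref{e:k},
\[
\hat S=k*\hat U+\xi H,\qquad H=k'*(\delta u)-\delta J .
\]
Here $k'$ is a point mass $-2$ at the origin, plus $\nu\e^{-\nu|x|}$, plus a term that is $o(1)$ in $L^1$. So $H$ is uniformly bounded. Since $\delta\nu\to0$, Lemma~\ref{l:prof} gives
\[
H(\delta y)\to-2\chi+\tfrac12B-(B-2\chi)=-\tfrac12B .
\]
By \eqref{e:fast}, $\|\hat U\|_\infty+\|\hat S\|_\infty\leq C|\xi|(1+\delta|\lambda|)$. Thus $\xi\neq0$, and we normalize $\xi=(1+\delta|\lambda|)^{-1}$. Then $\xi\to\xi_0\geq0$, $\Re\Lambda\geq0$, $\xi_0+|\Lambda|=1$, and $S_*=-\xi_0B/2$. This contradicts \eqref{e:solv}.

We may now assume $\lambda\to\lambda_0$. We normalize the eigenfunction by
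\begin{equation}\label{e:norm}
|\zeta|+\sup_x\frac{|\hat U|+|\hat V|}{\omega}=1,\qquad \omega=\sqrt{\delta\rho},
\end{equation}
which is possible because $\lambda\neq0$. The remaining steps show that both terms tend to zero.

\medskip\noindent\emph{Step 4: the layer and the ramp.}
We have $0<\omega'/\omega<\frac12$ and $\delta J\leq\omega^2\leq C\omega$. By \eqref{e:hS}, $j'$ and the averages of $j$ over unit intervals are $O(\omega)$. Hence $|j|+|\hat S'|\leq C\omega$. We claim that
\begin{equation}\label{e:slave}
\hat U-\vartheta\hat S=o(\omega),\qquad\text{with $\vartheta=0$ on the ramp and $\vartheta=\tfrac12$ on the plateau.}
\end{equation}
Indeed, rescale \eqref{e:hU} about such a point $x$ with length scale $1/\rho(x)$, and divide the unknowns by $\omega(x)$. The term containing $\zeta$ is $O(\delta/\omega)=O(\sqrt\delta)$, the function $\hat S$ becomes constant, and $\beta/w\to\vartheta$. The limit $\psi$ of $\hat U-\vartheta\hat S(x)$ is bounded on $\R$ and solves $\psi''=\tilde w\psi$, where $\tilde w\geq c$ is a weak-$*$ limit of $w/\rho(x)^2$. Then $|\psi|^2$ is convex and bounded, which forces $\psi=0$.

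Let $\zeta_0$, $S_0$, $j_0$ be the locally uniform limits of $\zeta$, $\hat S$, $j$. By \eqref{e:solv} with $\Lambda=0$, we have $S_0(0)=0$, and $\hat U\to0$ in the layer. For $x>0$, \eqref{e:hS} and \eqref{e:slave} give $j_0=S_0'$ and $S_0''=\lambda_0S_0$. Since $S_0$ is bounded and $S_0(0)=0$, we get $S_0=j_0=0$ for $x\geq0$. For $x<0$ we have $j_0=S_0'-S_0$, so continuity of $j_0$ gives
\[
S_0''-S_0'-\lambda_0S_0=\zeta_0B\e^x,\qquad S_0(0)=S_0'(0)=0,\qquad |S_0|+|S_0'|\leq C\e^{x/2}.
\]
Testing with $\e^{(\nu_0-1/2)x}$, where $\nu_0=\sqrt{\lambda_0+1/4}$, yields $\zeta_0B/(\nu_0+\frac12)=0$. Hence $\zeta_0=0$ and $S_0\equiv0$.

If points $x$ on the ramp tend to $-\infty$, then $\omega(x)\to0$, and $\hat S(x+t)/\omega(x)$ converges to a solution of $S''-S'=\lambda_0S$ on $\R$ that is bounded by $\e^{t/2}$. The exponents are $\frac12\pm\nu_0$ with $\Re\nu_0>0$, so this limit is zero. We have shown that $\zeta\to0$, and that $|\hat U|+|\hat V|=o(\omega)$ in the layer and on the ramp.

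\medskip\noindent\emph{Step 5: the dilute region and the two tails.}
The functions $\delta^{-1/2}(\hat U,\hat V)(x_\gamma+\cdot)$ converge locally uniformly to a solution as in Proposition~\ref{p:liou}, hence to zero. It remains to treat the half-lines $x\leq x_\gamma-L$ and $x\geq L\delta$, for one large fixed $L$. On both, $\alpha,\beta>0$. We construct on each a pair $(\bar U,\bar V)$ with values in $[1,C]$ and
\begin{equation}\label{e:bar}
\cL(\bar U,\bar V)<-(|u'|,|v'|)\quad\text{componentwise}.
\end{equation}

For $x\leq x_\gamma$ we have $1\leq J''/J\leq C$. So $u'$, $v'$, $\alpha-\alpha_-$, and $\beta-\alpha_-$ are $O(\e^{x-x_\gamma})$, where $\alpha_-=\alpha(-\infty)\to a_0/2$. Take
\[
(\bar U,\bar V)=(2,2)-\psi\,\Big(1,\,1-\frac1{2\alpha_-}\Big),\qquad \psi=\e^{(x-x_\gamma+L)/2}.
\]
Both components of $\cL(\bar U,\bar V)$ are at most $-\psi/4+C\e^{-L}\psi^2$, which gives \eqref{e:bar} for large $L$.

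For $x/\delta$ large we have $4\kappa^2\leq\gamma J''/J\leq C$ with a fixed $\kappa>0$. So $u'$, $v'$, and $\alpha-\beta$ are $O(\gamma^{-1}\e^{-2\kappa x/\delta})$. Take $\bar U=\bar V=2-\psi$ with $\psi=\e^{\kappa(L-x/\delta)}$. Both components of $\gamma\cL(\bar U,\bar V)$ are at most $-(\kappa^2-\kappa\delta)\psi+C\e^{-2\kappa L}\psi^2$, which again gives \eqref{e:bar}.

Since $\hat U$ and $\hat V$ vanish at infinity, $\max(|\hat U|/\bar U,|\hat V|/\bar V)$ attains its maximum $m$ on each half-line. Suppose that $m>0$ is attained at an interior point, say by the first quotient. At that point,
\[
m(\bar U''+\bar U')\geq|\hat U|''+|\hat U|'\geq\alpha|\hat U|-\beta|\hat V|-\delta|\zeta u'|\geq m(\alpha\bar U-\beta\bar V)-\delta|\zeta u'|,
\]
and \eqref{e:bar} gives $m\leq\delta|\zeta|$. Otherwise $m$ is attained at the endpoint, where we already know that $|\hat U|+|\hat V|=o(\omega)$. The weight $\omega$ is comparable to $\sqrt\delta$ on the left half-line and to $1$ on the right one. Hence $|\hat U|+|\hat V|=o(\omega)$ uniformly on both. Together with Step 4, this contradicts \eqref{e:norm}.
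\end{proof}

\begin{Remark}
Some restriction on $\gamma$ is necessary, as observed numerically in \cite{fns}. As $\gamma\nearrow\gamma_*$ we have $F(a_*)\to0$, since otherwise Lemma~\ref{l:mon} would yield a limiting arc at $\gamma=\gamma_*$. Thus $\alpha\to-\frac12$ at the lower state, and the spectrum \eqref{e:ess} is unstable.
\end{Remark}

\section{Discussion}\label{s:5}

Although no second conserved quantity is known for head-on sensing, its homoclinic and heteroclinic orbits are arranged as in a double-well problem. A single pair of densities can coexist, and it delimits the families of clusters and gaps. The stability results fit this picture: clusters and gaps are unstable, like critical nuclei, while the interface between the coexisting densities is stable for small saturation.

Several questions remain open. Theorem~\ref{t:4} is a spectral statement, and nonlinear stability requires additional estimates because the essential spectrum touches the origin. The proof gives no value for $\gamma_0$, and it does not locate the oscillatory instability reported in \cite{fns} at intermediate $\gamma$. It would also be useful to determine the size of the eigenvalue in Theorem~\ref{t:3}, and hence the lifetime of large clusters. Finally, we have not treated traveling structures or stationary solutions with nonzero flux.

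\end{document}
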